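# Two-zero textures based on an arbitrary finite flavor symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the classification of two-zero Majorana mass matrices from $A_4$ to every finite flavor group. We first prove that a column of the mixing matrix without vanishing entries, if fixed by a residual $Z_2$ of a finite group, either belongs to a single one-parameter family or is one of fifteen explicit columns. We then combine this list with all fifteen two-zero textures, in a region that contains the present $3\sigma$ ranges and has $\sum m_i<0.11$ eV. No fixed row, second column or third column survives. The remaining solutions have normal ordering, $M_{ee}=0$ and $|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|$, and we obtain them in closed form. All of them require $\sin^2\theta_{12}>0.316$, $|J|>0.01$ and $3.9<m_1/\mathrm{meV}<6.6$, so that JUNO can test all finite groups at once. Finally, we give a real three-parameter texture in which $D_4$ fixes a single matrix element. It yields $\sin^2\theta_{12}=0.306\pm0.002$, $\sin^2\theta_{23}=0.511$ and $\delta=180^\circ$, in agreement with the December 2026 global fits.

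## I. Introduction

The group $A_4$ owes its place in neutrino physics to its connection with tribimaximal mixing [1]. After $\theta_{13}$ was found to be nonzero, attention moved to its residual $Z_2$, the magic symmetry. This symmetry fixes only the second column of the mixing matrix, $|U_{\alpha2}|^2=1/3$, a pattern known as $TM_2$.

We work in the basis where the charged-lepton mass matrix is diagonal. The Majorana mass matrix $M$ obeys $U^TMU=\mathrm{diag}(m_1,m_2,m_3)$, with $U=V\,\mathrm{diag}(1,e^{i\rho},e^{i\sigma})$ and

$$
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix}.\tag{1.1}
$$

We write $\delta m^2=m_2^2-m_1^2$, $\Delta m^2=m_3^2-m_1^2$ and $R_\nu=\delta m^2/\Delta m^2$. Table I shows the NuFIT 7.0 results [2], which include 207 days of JUNO data [3].

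| Parameter | best fit $\pm1\sigma$ (NO) | $3\sigma$ (NO) | $3\sigma$ (IO) |
|---|---|---|---|
| $\sin^2\theta_{12}$ | $0.3039^{+0.0054}_{-0.0055}$ | 0.2875–0.3212 | 0.2872–0.3208 |
| $\sin^2\theta_{23}$ | $0.480^{+0.076}_{-0.015}$ | 0.441–0.581 | 0.443–0.587 |
| $\sin^2\theta_{13}$ | $0.02240^{+0.00052}_{-0.00057}$ | 0.02069–0.02400 | 0.02086–0.02405 |
| $\delta$ [deg] | $207^{+24}_{-38}$ | 117–406 | 209–346 |
| $\delta m^2$ [meV$^2$] | $74.51^{+0.71}_{-0.69}$ | 72.41–76.62 | 72.29–76.53 |
| largest splitting [meV$^2$] | $2514\pm15$ | 2469–2563 | 2462–2574 |

*Table I. Oscillation parameters for normal (NO) and inverted (IO) ordering, from the ATM-IC23 variant of Ref. [2].*

A residual symmetry becomes much more predictive when two entries of $M$ vanish [4,5]. Gautam and Kumar [6] showed that only two such magic textures were viable, and that they give $\sin^2\theta_{13}=\frac23R_\nu$. Razzaghi, Rasouli, Parada and Moniz [7] classified the two-zero $A_4$ textures and added a unimodularity condition on $U$ to fix the last free phase.

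We do not use that condition. A common rephasing of the lepton fields changes $\arg\det U$ at will while preserving the zeros and the symmetry, so it is an independent assumption. With or without it, these textures give $\sin^2\theta_{12}=0.341$, which Table I excludes. The analogous textures with $TM_1$ mixing were solved in Ref. [8], and two-zero textures without a fixed column have recently been reanalysed in Ref. [9].

It is natural to ask which finite groups can replace $A_4$. Fonseca and Grimus [10] classified the cases in which a finite group fixes the *whole* mixing matrix. For a single column or row, the results known to us concern particular groups [11,12] or computer scans up to a bounded order [13–15]. Columns obtained in such ways were compared with the first JUNO data in Ref. [16]. These results cannot exclude that a larger group does better.

The purpose of this paper is to answer the question with no bound on the group. We allow any $\delta$ and work in the region

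$$
\begin{gathered}
0.28\le s_{12}^2\le0.322,\qquad 0.0206\le s_{13}^2\le0.0241,\qquad 0.40\le s_{23}^2\le0.60,\\
72\le\delta m^2\le77,\qquad 2460\le\Delta m^2\le2570\ \text{ or }\ \Delta m^2\le-2380,\qquad \textstyle\sum m_i<110,
\end{gathered}\tag{1.2}
$$

with masses in meV. This region contains all the $3\sigma$ ranges of Table I. Its limit on $\sum m_i$ is well above the $\Lambda$CDM bound of 64 meV [17].

Let a finite group act unitarily on the three lepton doublets, and let $G_\ell$ and $G_\nu$ be the subgroups that preserve the two mass matrices. We say that a diagonal group *separates* three states if each pair of them has different eigenvalues under some element. The group *fixes a column* if $G_\ell$ separates the flavors and $G_\nu$ is not scalar. It *fixes a row* if $G_\nu$ separates the mass states and $G_\ell$ is not scalar.

**Main result.** *Suppose that $M$ has two independent zeros, that its parameters lie in (1.2), and that a finite group fixes a column or a row. Then the ordering is normal, the zeros are $M_{ee}=M_{e\mu}=0$ or $M_{ee}=M_{e\tau}=0$, and only the first column is fixed. Moreover,*

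$$
|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|,\qquad s_{12}^2\ge\frac{1-3s_{13}^2}{3c_{13}^2}>0.316,\qquad |J|>0.01,\qquad 3.9<\frac{m_1}{\rm meV}<6.6,\tag{1.3}
$$

*where $J$ is the Jarlskog invariant.*

The paper is organized as follows. Subsection II A solves the two viable textures, and II B eliminates the other thirteen. Subsection II C contains the classification of columns and rows, which is the central new ingredient. In II D we derive (1.3) and give all the solutions. In II E we construct a three-parameter texture that agrees with the measured $\theta_{12}$. Section III contains our conclusions.

## II. Methodology

We divide the fifteen two-zero textures into three categories.

- **Category I:** the textures with the zeros of $S_1$ and $S_2$ in Ref. [7] (called $A_1$ and $A_2$ in Ref. [4]),

$$
M^{S_1}=\begin{pmatrix}0&0&\times\\0&\times&\times\\\times&\times&\times\end{pmatrix},\qquad
M^{S_2}=\begin{pmatrix}0&\times&0\\\times&\times&\times\\0&\times&\times\end{pmatrix}.
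$$

- **Category II:** the ten other textures with at least one diagonal zero.
- **Category III:** the three textures with two off-diagonal zeros.

We use the diagonalization condition in the form

$$
\sum_\beta M_{\alpha\beta}U_{\beta j}=m_jU^*_{\alpha j}.\tag{2.1}
$$

Put $e_j=|U_{ej}|^2$. For $\alpha=\mu,\tau$, Eqs. (1.1) and (1.2) give

$$
\begin{gathered}
0.6616\le e_1\le0.7052,\qquad 0.2732\le e_2\le0.3154,\\
|U_{\alpha1}|>0.23,\qquad |U_{\alpha2}|>0.45,\qquad 0.39\le|U_{\alpha3}|^2\le0.59.
\end{gathered}\tag{2.2}
$$

In particular, no entry of $U$ vanishes.

The limit on $\sum m_i$ implies $m_2<0.6\,m_3$ for NO, since otherwise $m_3>61$ meV and $m_{1,2}>35$ meV. For IO it implies $m_3<0.22\,m_1$, since otherwise $m_1>50$ meV and $\sum m_i>111$ meV. For IO we also have $m_2^2<1.033\,m_1^2$, and therefore

$$
|M_{ee}|\ge m_1e_1-m_2e_2-m_3e_3>0.33\,m_1\qquad(\text{IO}).\tag{2.3}
$$

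### A. Formalism of textures $M^{S_1}$ and $M^{S_2}$

By (2.3) these textures require NO. Let $(x,y)=(\tau,\mu)$ for $S_1$ and $(x,y)=(\mu,\tau)$ for $S_2$, and put $x_j=|U_{xj}|^2$ and $y_j=|U_{yj}|^2$.

Since $U$ is invertible, (2.1) shows that the two zeros are equivalent to the existence of a number $a$ with $aU_{xj}=m_jU_{ej}^*$ for all $j$. Summing the squared moduli gives $|a|^2=m_\beta^2\equiv\sum_jm_j^2e_j$. Hence

$$
x_j=\frac{m_j^2\,e_j}{m_\beta^2},\qquad j=1,2,3.\tag{2.4}
$$

Conversely, if (2.4) holds, the zeros are obtained by choosing

$$
2\rho=\arg\frac{V_{e1}V_{x1}}{V_{e2}V_{x2}},\qquad 2\sigma=\arg\frac{V_{e1}V_{x1}}{V_{e3}V_{x3}}.\tag{2.5}
$$

These equations are a compact form of the known mass ratios and phases [5]. They show that no mass vanishes. Define

$$
q=\frac{m_1^2}{m_\beta^2}\in(0,1),\qquad w=\frac{R_\nu e_2}{R_\nu e_2+e_3}.
$$

Using $m_\beta^2=m_1^2+e_2\delta m^2+e_3\Delta m^2$, we can rewrite (2.4) as

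$$
\begin{gathered}
x_1=qe_1,\qquad x_2=qe_2+(1-q)w,\qquad x_3=qe_3+(1-q)(1-w),\\
m_1^2=\frac{q}{1-q}\left(e_2\,\delta m^2+e_3\,\Delta m^2\right).
\end{gathered}\tag{2.6}
$$

The special case $x_2=e_2=1/3$ forces $w=1/3$, which is the relation $s_{13}^2=\frac23R_\nu$ of Refs. [6,7].

In the region (1.2) we have $0.028\le R_\nu\le0.0314$, so that $0.240<w<0.325$. Since $x_2$ lies between $e_2$ and $w$,

$$
0.240<x_2<0.325,\qquad 0.359<y_2<0.487.\tag{2.7}
$$

### B. Formalism of the textures of Categories II and III

The status of these textures has been studied in Refs. [5,9]. We give a short analytic exclusion so that the main result does not depend on a numerical scan. Let $H=M^\dagger M=U\,\mathrm{diag}(m_j^2)\,U^\dagger$.

In Category III one flavor decouples and is an eigenvector of $H$. Then $U$ has zero entries, contrary to (2.2).

Consider Category II with NO. Each of its textures has $M_{\alpha\beta}=0$ for some $\alpha,\beta\in\{\mu,\tau\}$. The Cauchy–Schwarz inequality then gives

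$$
m_3|U_{\alpha3}U_{\beta3}|\le m_2\sqrt{(1-|U_{\alpha3}|^2)(1-|U_{\beta3}|^2)}.
$$

This requires $m_2/m_3\ge0.39/0.61>0.6$, which is excluded.

For IO we have $M_{ee}\ne0$. The region (1.2) is symmetric under $\mu\leftrightarrow\tau$, so we may take $M_{\mu\mu}=0$. There are three cases for the second zero.

1. **$M_{e\mu}=0$ or $M_{e\tau}=0$.** If $M_{e\tau}=0$, Eq. (2.1) with $(\alpha,j)=(e,3)$ gives $|M_{e\mu}|\le(m_3+m_2)s_{13}/|U_{\mu3}|<0.31\,m_1$. The same bound is trivial if $M_{e\mu}=0$. The $(\mu,3)$ equation then gives $|M_{\mu\tau}|\le1.225\,m_3+0.25|M_{e\mu}|<0.35\,m_1$. Thus $H_{\mu\mu}<0.22\,m_1^2$, whereas $H_{\mu\mu}\ge m_1^2(1-|U_{\mu3}|^2)>0.4\,m_1^2$.

2. **$M_{\mu\tau}=0$.** Now $M_{e\mu}U_{ej}=m_jU^*_{\mu j}$, so $|U_{\mu1}/U_{\mu2}|>\cot\theta_{12}>1.45$. But $\tan\theta_{12}<0.69$ and $s_{13}\tan\theta_{23}<0.191$, so (1.1) bounds this ratio by $(0.69+0.191)/(1-0.69\times0.191)<1.02$.

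3. **$M_{\tau\tau}=0$.** Here $H_{\mu\tau}=M_{e\mu}^*M_{e\tau}$, so $|M_{ee}|^2\le H_{ee}-2|H_{\mu\tau}|$. In terms of the columns $u_j$ of $U$, we have $H=m_1^2+\delta m^2u_2u_2^\dagger-(m_1^2-m_3^2)u_3u_3^\dagger$. It follows that
$$|M_{ee}|^2\le m_2^2-(m_1^2-m_3^2)\sin2\theta_{23}<(0.32\,m_1)^2,$$
which contradicts (2.3).

Only Category I remains.

### C. Columns and rows fixed by a finite group

The masses are nonzero and distinct, so each element of $G_\nu$ is a diagonal matrix of signs in the mass basis. Up to a sign, a non-scalar element is

$$
S=2vv^\dagger-1,
$$

where $v$, which we call the axis of $S$, is a column of $U$. The group $G_\ell$ is diagonal in the flavor basis. Let $p=(|v_e|^2,|v_\mu|^2,|v_\tau|^2)$.

**Classification of columns.** *Suppose that $G_\ell$ separates the flavors, that $v$ has no zero entry, and that $\Gamma=\langle G_\ell,S\rangle$ is finite. Then, up to ordering, $p$ is either a line of Table II or*

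$$
p=\tfrac23\left(\cos^2\psi,\ \cos^2(\tfrac\pi3-\psi),\ \cos^2(\tfrac\pi3+\psi)\right)\tag{2.8}
$$

*with $\psi/\pi$ rational.*

Below, $\omega=e^{2\pi i/3}$, $g=(1+\sqrt5)/2$ and $b=(-1+i\sqrt7)/2$.

| Line | $n$ | $\chi$ | $p$ |
|---|---|---|---|
| 1 | 3 | $0$ | $(1/3,\ 1/3,\ 1/3)$ |
| 2 | – | – | $(1/2,\ 1/4,\ 1/4)$ |
| 3 | – | – | $(g^2,1,g^{-2})/4=(0.6545,\ 0.25,\ 0.0955)$ |
| 4 | 3 | $g$ | $(0.8727,\ 0.0637,\ 0.0637)$ |
| 5 | 3 | $-1/g$ | $(0.1273,\ 0.4363,\ 0.4363)$ |
| 6 | 3 | $b$ | $(0.1667,\ 0.7985,\ 0.0348)$ |
| 7 | 4 | $\omega$ | $(0.25,\ 0.5915,\ 0.1585)$ |
| 8 | 4 | $b$ | $(0.25,\ 0.7057,\ 0.0443)$ |
| 9 | 4 | $-\omega/g$ | $(0.6545,\ 0.0389,\ 0.3066)$ |
| 10 | 4 | $\omega g$ | $(0.0955,\ 0.8026,\ 0.1019)$ |
| 11 | 5 | $0$ | $(0.7236,\ 0.1382,\ 0.1382)$ |
| 12 | 5 | $-1/g$ | $(0.2764,\ 0.3618,\ 0.3618)$ |
| 13 | 5 | $\omega$ | $(0.3618,\ 0.5467,\ 0.0915)$ |
| 14 | 5 | $\omega g$ | $(0.1382,\ 0.7992,\ 0.0626)$ |
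| 15 | 7 | – | $(0.6640,\ 0.2045,\ 0.1315)$ |

*Table II. The isolated columns. Exact values follow from $n$ and $\chi$ through (2.10), or from (2.12) for line 15.*

Many of these columns have appeared in studies of individual groups [10–14]. Our claim is that no others exist. The idea of extracting a column from traces is taken from Ref. [18].

**Known facts.** Scalar factors do not affect $p$. We therefore replace $\Gamma$ by the preimage in $SU(3)$ of its projective image, and we count orders modulo scalars. An element is called *regular* if its three eigenvalues are distinct. We use the classical list of finite subgroups of $SU(3)$ and their characters [19], according to which an irreducible finite subgroup is of one of three kinds.

- (a) It is monomial in some orthonormal basis.
- (b) Its projective image lies in the Hessian group $Z_3^2\rtimes SL(2,3)$. Element orders there are 1, 2, 3, 4 and 6, and the product of two distinct involutions has order 3.
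- (c) Its projective image is $A_5$, $A_6$ or $PSL(2,7)$. A non-scalar element of order $n\le5$ has spectrum $\omega^k(1,\zeta,\bar\zeta)$, with $\zeta$ a primitive $n$th root of unity. The only other order is 7, which occurs in $PSL(2,7)$, with trace $\omega^kb$ or $\omega^k\bar b$. Order 5 does not occur in $PSL(2,7)$.

In case (c), the trace of a non-scalar element therefore lies in

$$
\omega^k\,\{0,\ 1,\ -1,\ g,\ -1/g,\ b,\ \bar b\}.\tag{2.9}
$$

Our group $\Gamma$ is irreducible. Indeed, a $G_\ell$-invariant subspace is spanned by flavor axes, and no off-diagonal entry of $S$ vanishes.

**Four observations.**

(i) *Either $G_\ell$ contains a regular element, or it contains a Klein four-group modulo scalars.* Suppose no element is regular. Since the flavors are separated, there are elements proportional to $\mathrm{diag}(\lambda,1,1)$ and $\mathrm{diag}(1,\lambda',1)$, after reordering, with $\lambda,\lambda'\ne1$. Their product and their quotient are both non-regular only if $\lambda=\lambda'=-1$.

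(ii) *Overlaps of axes are restricted.* The product of two distinct involutions with axes $v$ and $v'$ has spectrum $(1,e^{i\vartheta},e^{-i\vartheta})$ and trace $4|v^\dagger v'|^2-1$. Hence $|v^\dagger v'|^2=1/4$ in case (b), while in case (c)

$$
|v^\dagger v'|^2\in X=\{0,\ 1/4,\ 1/2,\ g^2/4,\ g^{-2}/4\}.
$$

This applies to $v'=Tv$ for any non-scalar $T\in G_\ell$, because $v$ has no zero entry. It also applies to the axis of any involution in $G_\ell$, which is a flavor axis.

(iii) *One trace determines $p$.* Let $T=\mathrm{diag}(1,e^{2\pi i/n},e^{-2\pi i/n})$ with $n\ge3$, and write $p=(p_0,p_+,p_-)$ in the same order. Then

$$
\chi\equiv\mathrm{Tr}(ST)=2v^\dagger Tv-\mathrm{Tr}\,T=2p_0\left(1-\cos\tfrac{2\pi}n\right)-1+2i(p_+-p_-)\sin\tfrac{2\pi}n.\tag{2.10}
$$

(iv) *If $n=3$ and $|v^\dagger Tv|=1/2$, then $p$ has the form (2.8) with $\psi/\pi$ rational.* Here $\chi=e^{2i\psi}$ for some $\psi$, and (2.10) gives (2.8). Moreover, $\chi$ is a sum of roots of unity and has modulus one. Its Galois conjugates also have modulus one, because the Galois group of a cyclotomic field is abelian. By Kronecker's theorem, $\chi$ is a root of unity.

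**Case (a).** Let $f_1,f_2,f_3$ be the monomial basis. Either $S$ is diagonal and $v\propto f_i$, or $S$ exchanges two basis lines and $v\propto f_i+e^{i\gamma}f_j$.

Suppose some $T\in G_\ell$ permutes the lines cyclically. Then $T$ is regular of order 3, and $|v^\dagger Tv|$ equals $0$ or $1/2$. This gives line 1 or the family (2.8).

Otherwise, irreducibility forces $G_\ell$ and $S$ to induce two different transpositions, say $(23)$ and $(12)$. Then $f_1$ is a flavor axis, and the other two axes have the form $(f_2\pm e^{i\gamma'}f_3)/\sqrt2$. This gives line 2.

**Case (b).** There is no Klein four-group, so $G_\ell$ contains a regular element $T$. By (ii), $|v^\dagger Tv|=1/2$.

- If $T$ has order 3, observation (iv) applies.
- If $T$ has order 4, then $T\propto\mathrm{diag}(1,i,-i)$. The involution $T^2$ gives $p_0=1/4$, and $p_0^2+(p_+-p_-)^2=1/4$ gives line 7.
- If $T$ has order 6 and $T^2$ is regular, observation (iv) applies to $T^2$. Otherwise we may take $T^2\propto\mathrm{diag}(\omega^{\pm1},1,1)$ and $T^3\propto\mathrm{diag}(1,-1,1)$. Writing $p=(p_1,p_2,p_3)$, we obtain $1-3p_1(1-p_1)=1/4$ and $p_2=1/4$ from (ii). This is line 2.

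**Case (c).** If $G_\ell$ contains a Klein four-group, all three entries of $p$ are nonzero members of $X$. They sum to one, which leaves lines 2 and 3. Otherwise $G_\ell$ contains an element $T$ of order $n=3,4,5$ or $7$. For $n\le5$ we bring it to the form in (iii) by rescaling it and taking a power.

- For $n=3$, conjugating $\chi$ or multiplying it by $\omega$ only permutes $p$. The values $\chi=\pm1$ fall under (iv). The values $0$, $g$, $-1/g$ and $b$ give lines 1, 4, 5 and 6.

- For $n=4$, the involution $T^2$ gives $p_0\in X\setminus\{0\}$. Thus $\mathrm{Re}\,\chi=2p_0-1$ is one of $0$, $-1/2$, $1/(2g)$ and $-g/2$. Up to conjugation, the members of (2.9) with these real parts are $0$, $\omega$, $b$, $-\omega/g$ and $\omega g$. They give lines 2 and 7–10.

- For $n=5$, the traces involving $b$ are absent, and (ii) requires $|g+\chi|^2\in\{0,1,2,g^2,g^{-2}\}$. The real solutions are $\chi=0$, $-1/g$ and $-1$. The first two give lines 11 and 12, and the third gives $p_0=0$. For $\chi=\omega^{\pm1}s$ we have $|g+\chi|^2=g^2-gs+s^2$. This equals $2$, $g^2$, $2g^2$ and $4$ for $s=1$, $g$, $-1$ and $-1/g$, respectively. Only the first two are allowed, and they give lines 13 and 14.

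- For $n=7$, the normalizer of $\langle T\rangle$ has order 21 and permutes the flavor axes. The centralizer of an involution has order 8, so this normalizer acts transitively on the 21 involutions of $PSL(2,7)$. Hence $p$ is unique up to ordering. We read it from the diagonal, $S_{\alpha\alpha}=2p_\alpha-1$, of Klein's involution [20]:

$$
S_{kk}=-\frac{2}{\sqrt7}\sin\frac{2\pi k}7,\qquad k=1,2,4,\tag{2.11}
$$

$$
p_k=\frac12-\frac1{\sqrt7}\sin\frac{2\pi k}7.\tag{2.12}
$$

This is line 15, and the classification is proved. ∎

For real $\psi$, Eq. (2.8) describes the circle $\sum p_\alpha^2=1/2$. On this circle the largest $\sqrt{p_\alpha}$ is the sum of the other two. Line 15 lies on it, because the three sines in (2.12) have sum $\sqrt7/2$ and sum of squares $7/4$.

Every rational value of $\psi/\pi$ does occur. Take $T$ to be the cyclic permutation of the $f_i$ and $v\propto f_1+e^{2i\psi}f_2$. Then $\Gamma$ consists of monomial matrices whose entries are roots of unity of bounded order, so it is finite.

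**Classification of rows.** *A fixed row without zero entries is line 2 or line 3, unless all three columns are fixed as well.*

If $G_\ell$ separates the flavors, all columns are fixed. Otherwise, take a non-scalar $T\in G_\ell$. It has a double eigenvalue, and its remaining eigenvector, written in the mass basis, gives the row. The group generated by $T$ and the Klein four-group $G_\nu$ is irreducible, as before.

Case (b) is impossible, since it contains no Klein four-group. In case (c), a non-regular element has order 2. In case (a), $G_\nu$ induces at most one transposition, so $T$ cannot be diagonal in the monomial basis. It cannot be cyclic either, since it is not regular. It therefore exchanges two lines and has eigenvalues $(\lambda,-\lambda,\pm\lambda)$, so it again has order 2.

The argument for columns now applies with $G_\nu$ in place of $G_\ell$, and it gives lines 2 and 3. ∎

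This extends to all orders what Lavoura and Ludl [14] found in their group scan.

### D. Formalism of textures $M^{S_1}$ and $M^{S_2}$ with a fixed column or row

We now compare these lists with (2.2), (2.6) and (2.7).

*Rows.* The electron row cannot be line 2 or line 3, because $e_3\le0.0241$. For the other rows, the range of $|U_{\alpha3}|^2$ leaves only $(1/4,1/4,1/2)$. Equation (2.7) forbids $y_2=1/4$. If $x_1=1/4$, then $q>1/3$, and so $x_2>\frac13(0.273)+\frac23(0.240)>1/4$. No row is possible.

*Second column.* By (2.2) and (2.7), exactly one entry exceeds $1/3$, and that entry is below $1/2$. No line of Table II has this property. On the circle, the largest entry is at least $\sum p_\alpha^2=1/2$. The second column is thus excluded, and with it the case in which all columns are fixed.

*Third column.* Every entry of Table II exceeds $0.034>e_3$. On the circle we would have $s_{13}=c_{13}|s_{23}-c_{23}|$, that is, $\sin2\theta_{23}=1-\tan^2\theta_{13}<0.979$. But (1.2) requires $\sin2\theta_{23}>0.9797$.

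*First column.* The only entry of Table II in the range of $e_1$ belongs to line 15. The first column therefore lies on the circle, which gives $|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|$.

To solve this last case, put $r=|U_{x1}/U_{e1}|=\frac12(1+\sqrt3\tan\psi)$. Then $q=r^2$, and (2.6) becomes

$$
\begin{aligned}
c_{12}^2c_{13}^2&=\frac1{2(1-r+r^2)}\le\frac23,\\
m_1^2&=\frac{r^2}{1-r^2}\left(s_{12}^2c_{13}^2\,\delta m^2+s_{13}^2\,\Delta m^2\right),\\
|U_{x3}|^2&=s_{13}^2\left[r^2+\frac{1-r^2}{s_{13}^2+R_\nu s_{12}^2c_{13}^2}\right].
\end{aligned}\tag{2.13}
$$

For $S_1$ we have $|U_{x3}|^2=c_{23}^2c_{13}^2$, and the value of $|U_{\tau1}|$ gives

$$
\cos\delta=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-r^2c_{12}^2c_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}.\tag{2.14}
$$

The results for $S_2$ follow from $\theta_{23}\to90^\circ-\theta_{23}$ and $\delta\to\delta+180^\circ$. The Majorana phases are given by (2.5). Once the group fixes $r$, all nine parameters thus follow from $\theta_{13}$, $\delta m^2$ and $\Delta m^2$, up to complex conjugation. Table III gives examples. Its first line is the $TM_1$ solution of Ref. [8].

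| Column | $r$ | $s_{12}^2$ | $s_{23}^2$ | $\cos\delta$ | $\lvert J\rvert$ | $m_1$ | $\sum m_i$ |
|---|---|---|---|---|---|---|---|
| $\psi=0$ | 0.500 | 0.3181 | 0.451 | $-0.22$ | 0.033 | 5.15 | 65.6 |
| $\psi=\pi/60$ | 0.545 | 0.3199 | 0.485 | $-0.50$ | 0.030 | 5.81 | 66.7 |
| $\psi=-\pi/60$ | 0.455 | 0.3199 | 0.421 | $0.09$ | 0.034 | 4.55 | 64.7 |
| line 15 | 0.555 | 0.3208 | 0.493 | $-0.55$ | 0.028 | 5.95 | 66.9 |

*Table III. Equations (2.13) and (2.14) for $S_1$, evaluated at the best-fit $\theta_{13}$, $\delta m^2$ and $\Delta m^2$. Masses are in meV.*

It remains to prove the inequalities in (1.3). The bound on $s_{12}^2$ is the first line of (2.13). The same line, together with (2.2), gives

$$
0.424<r<0.576,\qquad 0.3092<e_2\le0.3154,\qquad 0.264<w<0.325.
$$

It follows that $72.9<e_2\delta m^2+e_3\Delta m^2<86.3$ in meV$^2$, and hence $3.9<m_1/\mathrm{meV}<6.6$.

The unitarity triangle of rows $e$ and $x$ has sides $\ell_j=\sqrt{e_jx_j}$ and area $|J|/2$. Heron's formula reads

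$$
4J^2=\left[(\ell_1+\ell_2)^2-\ell_3^2\right]\left[\ell_3^2-(\ell_1-\ell_2)^2\right].\tag{2.15}
$$

The side $\ell_1=r/[2(1-r+r^2)]$ increases with $r$. Equation (2.6) gives $0.264<x_2<0.325$ and $x_3>0.457$. Therefore

$$
0.2805<\ell_1<0.3811,\qquad 0.2857<\ell_2<0.3202,\qquad 0.0094<\ell_3^2<0.0241.
$$

If $r\le1/2$, then $\ell_1\le1/3$ and $|\ell_1-\ell_2|<0.05$. If $r\ge1/2$, then $q\ge1/4$, so $x_2>0.2753$ and $\ell_2>0.2917$. In both cases $|\ell_1-\ell_2|<0.0894$. Consequently $4J^2>0.296\times0.0014$, which gives $|J|>0.01$. This completes the proof of the main result. ∎

The same estimates show that the lengths $\ell_j$ defined by (2.6) and (2.13) always close into a triangle for these parameter ranges. The two rows can then be given phases that make them orthogonal, and they can be completed to a unitary matrix. By (2.4) and (2.5), every point of (2.13) inside (1.2) is realized by a two-zero mass matrix.

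The restriction on the solar angle largely persists without the zeros. Our treatment of the first and third columns used them only after reaching the circle. For the second column, (2.2) requires all moduli to exceed $0.45$. This excludes the circle and leaves only line 12, for which $s_{12}^2<0.284$. Hence, for $\theta_{13}$ and $\theta_{23}$ in (1.2), *no column fixed by a residual $Z_2$ of any finite group gives* $0.284\le s_{12}^2\le0.316$. The measured value lies inside this gap.

### E. Formalism of texture $M^{S_1}$ with $D_4$ symmetry

One pattern of non-scalar residual symmetries is left, in which each sector singles out only one state. It fixes a single modulus $|U_{\alpha j}|$, as is familiar from dihedral models [21].

Take $T=\mathrm{diag}(-1,1,-1)$ in the charged-lepton sector, and take the axis of $S$ to be the third column. Since $\mathrm{Tr}(ST)=4|U_{\mu3}|^2-1$, these two involutions generate the eight-element group $D_4$ exactly when $|U_{\mu3}|^2=1/2$. We also require CP conservation. With $v=(\sin\beta,1,\cos\beta)^T/\sqrt2$, the general real $S_1$ matrix satisfying $Mv=m_3v$ is

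$$
M=m_3\begin{pmatrix}0&0&\tan\beta\\0&1-\kappa\cos\beta&\kappa\\\tan\beta&\kappa&1-\tan^2\beta-\kappa/\cos\beta\end{pmatrix}.\tag{2.16}
$$

It has three real parameters, as many as the magic $S_1$ texture.

Put $t=\tan\theta_{12}$ and $\epsilon=s_{13}\cot\theta_{23}$. The symmetry gives

$$
s_{23}^2=\frac1{2c_{13}^2},\qquad \epsilon=s_{13}\sqrt{\cos2\theta_{13}}.\tag{2.17}
$$

For $\delta=180^\circ$, Eq. (2.4) gives $m_1:m_2:m_3=(t+\epsilon):(t^{-1}-\epsilon):\epsilon\cot^2\theta_{13}$. The other CP-conserving value, $\delta=0$, reverses the sign of $\epsilon$ in the first two terms. It would imply

$$
R_\nu\ge\frac{t^{-2}-t^2+4\epsilon}{\epsilon^2\cot^4\theta_{13}}>\frac{2.19}{49}>0.04,
$$

and is excluded. We therefore obtain $\delta=180^\circ$ and the exact sum rule

$$
(\cot\theta_{12}-\epsilon)^2-(1-R_\nu)(\tan\theta_{12}+\epsilon)^2=R_\nu\,\epsilon^2\cot^4\theta_{13}.\tag{2.18}
$$

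The left side decreases with $\theta_{12}$ in the first octant, so the solution there is unique. At the best-fit values of $\theta_{13}$, $\delta m^2$ and $\Delta m^2$ we find

$$
\begin{gathered}
s_{12}^2=0.306\pm0.002,\qquad s_{23}^2=0.511,\qquad\delta=180^\circ,\\
(m_1,m_2,m_3)=(6.42,\ 10.76,\ 50.55)\ \mathrm{meV},\qquad m_{\beta\beta}=0.
\end{gathered}\tag{2.19}
$$

The quoted error propagates those of the three inputs, treated as independent. The values of $\theta_{12}$, $\theta_{23}$ and $\delta$ all lie in the one-dimensional $1\sigma$ ranges of Table I. They also lie in the $2\sigma$ ranges of the independent global fit [22].

If $T$ singles out the $\tau$ flavor instead, then $|U_{\tau3}|^2=1/2$, and (2.18) holds with $\epsilon=s_{13}/\sqrt{\cos2\theta_{13}}$. This variant gives $s_{12}^2=0.295\pm0.002$ and $s_{23}^2=0.489$.

Real matrices with these zeros have been considered before, with assumed ratios between their entries [23] and, in equivalent form, for Dirac neutrinos [24]. The addition here is the residual symmetry that leads to (2.17) and (2.18). We selected this symmetry knowing the data, so its real test lies in future measurements.

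## III. Discussion and Conclusions

We have replaced the classification of two-zero textures under $A_4$ by one that holds for every finite flavor group. It rests on an exhaustive list of the columns and rows that such a group can fix. That list is independent of both the data and the texture zeros.

In the region (1.2), the surviving matrices form the single family (2.13), which contains the known $TM_1$ solution as the point $r=1/2$. All its members have normal ordering, vanishing $m_{\beta\beta}$ and nonzero Dirac CP violation. At the best-fit $\theta_{13}$ they require $\sin^2\theta_{12}\ge0.318$, about $2.5\sigma$ above the central value in Table I. They are disfavored but not yet excluded, and enlarging the group cannot reduce the tension. If JUNO confirms the present central value and establishes $\sin^2\theta_{12}<0.316$, the whole class is ruled out.

The $D_4$ texture (2.16) avoids this conclusion without adding a parameter. It differs from the fixed-column family in its solar angle and in having $J=0$, so reactor and long-baseline experiments provide independent tests of the two options.

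As in Ref. [7], the zeros are imposed on the low-energy mass matrix and are not derived from a vacuum alignment. We have taken both the zeros and the residual symmetries to be exact, leaving aside radiative corrections of the kind studied in Ref. [25]. The exclusion of Category II relies on the stated limit on $\sum m_i$. Our numbers are evaluations of the closed formulas above, not the outcome of a likelihood fit. A dynamical model for (2.16) remains to be constructed.
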